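\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title{A short construction of the $v_2^{32}$-self map on $M(1,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(1,4)$ be the cofiber of the Adams self-map of the mod $2$ Moore
spectrum. Behrens, Hill, Hopkins, and Mahowald showed that $M(1,4)$ has a
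$v_2^{32}$-self map, by a computer assisted study of an Adams spectral
sequence out to dimension $192$. We give a short proof by hand. A
null-homotopy of $\nu\kb$ on any spectrum determines an operator $\Delta$ of
degree $24$ on its $BP$-homology, and we show that $\Delta^8$ is always
induced by a self-map. For $M(1,4)$, a calculation in the $23$-stem supplies
an operator congruent to $v_2^4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Periodicity Theorem \cite{HopkinsSmith}, a finite $p$-local spectrum
of type $n$ has a self-map which induces a power of $v_n$ in Morava
$K$-theory. The iterates of such a map give rise to infinite families in the
stable stems. The period of these families depends on which power of $v_n$
can be realized, and the theorem does not provide this number.

Write $M(1)$ for the mod $p$ Moore spectrum, and $M(1,k)$ for the cofiber of
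a $v_1^k$-self map of $M(1)$. Adams \cite{Adams} constructed $M(1,1)$ for
odd $p$, and $M(1,4)$ for $p=2$. On $M(1,1)$ one can realize $v_2$ if
$p \ge 5$ \cite{Smith}, and $v_2^9$ if $p=3$ \cite{BehrensPemmaraju}. On
$M(1,4)$, the exponent $8$ proposed in \cite{DavisMahowald} is ruled out by
the homotopy groups of $\tmf$, as is every exponent below $32$. Behrens,
Hill, Hopkins, and Mahowald showed that $32$ is attained. We give a new
proof of their theorem.

\begin{thm}[{\cite[Thm.~1.1]{BHHM}}]\label{thm:main}
At the prime $2$, some map
$$ v : \Sigma^{192} M(1,4) \rightarrow M(1,4) $$
induces multiplication by $v_2^{32}$ on $K(2)_*M(1,4)$.
\end{thm}

The proof in \cite{BHHM} places $v_2^{32}$ in a modified Adams spectral
sequence and eliminates the possible targets of its differentials. It
requires the algebraic $\tmf$-resolution, Brown-Gitler comodules, vanishing
lines, machine calculations of $\Ext$, and a full period of $\tmf_*M(1,4)$.
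The later constructions of $v_2^{32}$-self maps on $A_1$ \cite{BEM} and on
$S/(8,v_1^8)$ \cite{BMQ} follow the same plan.

We instead obtain $v$ as an eighth power. Let $t$ be an integer multiple of
$\kb \in \pi_{20}S$, let $N$ be a $2$-local spectrum, and suppose that
$t \cdot 1_N$ extends to a map
$$ g : \Sigma^{20} C\nu \wedge N \rightarrow N. $$
Giving $g$ amounts to giving a null-homotopy of $\nu t$ on $N$. As $t$ acts
trivially on $BP$-homology, $g_*$ factors through the top cell of $C\nu$ and
defines an operator
$$ \Delta_g : BP_*N \rightarrow BP_{*+24}N. $$

\begin{thm}\label{thm:power}
For all such $t$, $N$, and $g$, the operator $\Delta_g^8$ is induced by a map
$\Sigma^{192}N \rightarrow N$.
\end{thm}

To deduce Theorem~\ref{thm:main}, it is enough to find a map $g$ for
$N = M(1,4)$ with $\Delta_g \equiv v_2^4 \bmod v_1$.

The idea behind Theorem~\ref{thm:power} is as follows. The powers
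$\Delta_g^k$ all exist modulo $t$. The obstruction to lifting $\Delta_g^k$
is the image of the attaching map $\alpha_k$ of the $4k$-cell in a certain
Thom spectrum $X$, which does not depend on $N$. Because $8\nu = 0$, the
obstruction for $k = 8$ acquires a factor of $t$. We show that
$\alpha_8 \kb$ vanishes up to a harmless error by examining the four cells
\emph{above} the $32$-cell of $X$. This is a calculation in the $15$-stem.

\begin{rmk}
Apart from general theory, the results that we quote are collected in
Section~\ref{sec:Moore}. They are classical facts about $\pi_nS$ for
$n \le 27$, the relation $\nu \cdot \pi_{41}S = 0$, two Toda brackets, and a
splitting due to Davis and Mahowald, which \cite{BHHM} also takes as input.
No result proved in \cite{BHHM} is used. The spectrum $\tmf$ appears once,
in degrees at most $14$.
\end{rmk}

\begin{rmk}
Our model is the calculation of $\pi_*\tmf$ by Hopkins and Mahowald
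\cite{HopkinsMahowald} and by Bauer \cite{Bauer}, where the higher
differentials are derived from $d_5(\Delta) = \nu\kb$ by means of Toda
brackets in the multiples of $\nu$. In particular,
Proposition~\ref{prop:attach} rests on a version, in the sphere, of the
bracket $\kb \in \langle \nu, 2\nu, \nu, 4\nu, \eta, \nu \rangle$ of
\cite[Lem.~8.6]{Bauer}. Devalapurkar \cite[Sec.~5]{Devalapurkar} pointed out
that such arguments need only $\nu\kb = 0$ and relations in the sphere, and
used them to lift elements of $\pi_*\tmf$ to an associative Thom spectrum.
The element $\sigma$ is zero in both of those rings, but not on $M(1,4)$. For
this reason our $X$ is a twisted form of Mahowald's Thom spectrum over
$\Omega S^5$ \cite{Mahowald}.
\end{rmk}

\subsection*{Organization of the paper}

Section~\ref{sec:Moore} lists the quoted results. In Section~\ref{sec:v24}
we construct $g$ for $M(1,4)$.

Section~\ref{sec:Thom} introduces the Thom spectrum $X$, and
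Section~\ref{sec:attach} computes $\alpha_8\kb$. In
Section~\ref{sec:action} we map the skeleta of $X$ to the endomorphism
spectrum of $N$.

Section~\ref{sec:proof} deduces Theorems~\ref{thm:power}
and~\ref{thm:main}.

\subsection*{Conventions}

All spectra are $2$-local. We abbreviate $\pi_n S$ to $\pi_n$, and write $Cf$
for the cofiber of $f$ and $F(-,-)$ for function spectra. The filtration of a
map means its mod $2$ Adams filtration. We write $L$ for
$K(1)$-localization, $KO$ for $2$-complete real $K$-theory, and $\psi$ for
the stable Adams operation $\psi^3$. For finite $Y$, the spectrum $LY$ is the
fiber of $\psi - 1$ on $KO \wedge Y$ \cite{Bousfield}.

\section{Moore spectra and low dimensional stems}\label{sec:Moore}

\subsection*{Moore spectra}

Put $V = M(1)$ and $M = M(1,4)$, so that there are cofiber sequences
$$ S^0 \xrightarrow{2} S^0 \xrightarrow{i} V \xrightarrow{p} S^1, \qquad
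\Sigma^8 V \xrightarrow{A} V \xrightarrow{j} M \xrightarrow{q} \Sigma^9 V. $$
As in \cite{BHHM}, the Adams map $A$ is taken to have filtration $4$. It is a
$K(1)$-equivalence, it satisfies $pAi = 8\sigma$, and it induces $v_1^4$ on
$BP_*V = BP_*/2$. Thus $BP_*M = BP_*/(2,v_1^4)$. Recall also that
$2 \cdot 1_V = i \eta p$.

\begin{prop}[Davis-Mahowald {\cite[Lem.~3.2]{DavisMahowald}}]\label{prop:DM}
The map of spectra $j^* : F(M,M) \rightarrow F(V,M)$ has a section.
\end{prop}

\subsection*{Stable stems}

For $n \ge 2$ the map $\pi_n \rightarrow \pi_n LS$ is split surjective; let
$C_n$ be its kernel. It follows that $\pi_n V \rightarrow \pi_n LV$ is onto
for $n \ge 3$. We take the following from the standard tables; see
\cite{Toda}, \cite{MimuraToda}, \cite{MahowaldTangora}, or the account of the
stems through $44$ in \cite[Ch.~11]{BrunerRognes}.

\begin{enumerate}
\item[(S1)] $C_n = 0$ for $n = 2,3,7,10,11$, and $C_6 = \ZZ/2\{\nu^2\}$.
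\item[(S2)] $\pi_{14} = C_{14} = \ZZ/2\{\sigma^2\} \oplus \ZZ/2\{\kappa\}$,
where $\sigma^2$ is detected by $h_3^2$ and $\kappa$ has filtration $4$.
Also $\pi_{15} = \ZZ/32\{\rho\} \oplus \ZZ/2\{\eta\kappa\}$,
$\pi_{20} = C_{20} = \ZZ/8\{\kb\}$, and $2\pi_{22} = 0$.
\item[(S3)] $C_{23} = \ZZ/8\{\nu\kb\} \oplus \ZZ/2\{\phi\}$ and
$C_{24} = \ZZ/2\{\eta\phi\}$, where $\nu\kb$ has filtration $5$ and $\phi$
has filtration $4$. In stems $23$ and $24$ the Adams $E_2$-term is zero below
filtration $4$.
\item[(S4)] The products $\eta\sigma^2$, $\sigma \cdot \pi_{15}$,
$\sigma\kb$, and $\nu \cdot \pi_{41}$ are zero.
\item[(S5)] There is exactly one non-zero $\mu \in \pi_9$ of filtration at
least $5$, and $\mu\kappa = 4\nu\kb$.
\end{enumerate}

For the last product in (S4), note that $\pi_{41}$ is generated by multiples
of $\eta$ and elements of filtration at least $7$, whereas $\pi_{44}$ is zero
above filtration $6$. The relation in (S5) holds because $Ph_1 \cdot d_0$ is
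non-zero at $E_\infty$, so that $\mu\kappa$ is an element of order $2$ in
$C_{23}$ of filtration greater than $4$.

\begin{lem}\label{lem:h4}
If $z \in \pi_{15}V$ and $pz \equiv \sigma^2 \bmod \kappa$, then $Sq^{16}$ is
non-zero on the bottom class of $Cz$.
\end{lem}

\begin{proof}
Since $h_0h_3^2 \ne 0$ at $E_2$, the class $h_3^2$ is not in the image of
$p_*$. So $z$ has filtration $1$, and the only class available to detect it
is $i_*h_4$.
\end{proof}

\subsection*{Toda brackets}

We need the brackets $\kappa \in \langle \nu, 2\nu, \nu, 2\nu \rangle$ in
$\pi_*\tmf$, and $\kb \in \langle \nu, \eta, 2, \kappa \rangle$ in $\pi_*S$.
The second goes back to \cite{MimuraToda}. Both are listed in
\cite[App.~A]{Bauer}, the second in the reverse order. We use them in the
following form.

\begin{lem}\label{lem:brackets}
$\quad$
\begin{enumerate}
\item The bracket $\langle \nu, 2\nu, \nu, 2\nu \rangle \subset \pi_{14}$
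does not contain zero. The same is true if its entries are multiplied by odd
integers.
\item There exist $\td{\kappa} \in \pi_{15}V$ with $p\td{\kappa} = \kappa$,
and $s : \Sigma^5 V \rightarrow C\nu$, such that $s\td{\kappa}$ is an odd
multiple of $\kb$ on the bottom cell.
\end{enumerate}
\end{lem}

\begin{proof}
The null-homotopies which define the bracket in (1) can be varied by
elements of degrees $7$ and $11$. Since $\pi_7\tmf = \pi_{11}\tmf = 0$, the
bracket has a single value in $\pi_{14}\tmf$, namely $\kappa \ne 0$
\cite{Bauer}. Odd integers are units and do not affect this.

A defining system for $\langle \nu, \eta, 2, \kappa \rangle$ includes an
extension $\bar{\eta} : \Sigma V \rightarrow S^0$ of $\eta$ and a
coextension $\td{\kappa}$ of $\kappa$, and its value lies in
$\langle \nu, \bar{\eta}, \td{\kappa} \rangle$. For (2), let $s$ be the lift
of $\Sigma^4\bar{\eta}$ given by the null-homotopy of $\nu\bar{\eta}$.
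\end{proof}

\section{$v_2^4$ and $\nu\kb$}\label{sec:v24}

\begin{lem}\label{lem:theta}
There exist $\theta : \Sigma^{15}V \rightarrow V$ and $c \in \{0,1\}$ such
that
$$ p\theta i = \sigma^2, \qquad A\theta = c\,\nu\kb \cdot 1_V. $$
\end{lem}

\begin{proof}
Choose $z \in \pi_{15}V$ with $pz = \sigma^2$. Then
$2z = i\eta\sigma^2 = 0$, so $z$ extends to a self-map $\theta$. We may add
to $\theta$ the map $\rho \cdot 1_V$, or $u p$ for any $u \in \pi_{16}V$,
without changing $p\theta i$. Since $i\rho$ generates $\pi_{15}LV$ and
$\pi_{16}V \rightarrow \pi_{16}LV$ is onto, we can arrange that
$L\theta = 0$. The map $A\theta$ has filtration at least $5$. By (S3),
$i\phi$ has filtration exactly $4$, and so does its dual $\phi p$.

We first restrict $A\theta$ to the bottom cell. We have
$$ pA\theta i \in \langle 8\sigma, 2, \sigma^2 \rangle \subset
\langle 8\sigma, 2\sigma, \sigma \rangle. $$
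The last bracket contains $8\langle \sigma, 2\sigma, \sigma \rangle = 0$, and
its indeterminacy is $\sigma \cdot \pi_{15} = 0$. Thus $A\theta i = iw$ for
some $w \in \pi_{23}$. As $L(iw) = 0$, we may change $w$ by a multiple of $2$
so that it lies in $C_{23}$. Hence $A\theta i = i(c\,\nu\kb + c'\phi)$ with
$c, c' \in \{0,1\}$, and comparing filtrations gives $c' = 0$.

It follows that
$$ A\theta - c\,\nu\kb \cdot 1_V = up $$
for some $u \in \pi_{24}V$. Since $L(up) = 0$, we may change $u$ by a
multiple of $2$ so that $Lu = 0$. Then $pu$ is an element of $C_{23}$ killed
by $2$, say $pu = 4d\,\nu\kb + d'\phi$ with $d, d' \in \{0,1\}$. The map
$pup = d'\phi p$ has filtration at least $5$, so $d' = 0$.

Let $\td{\eta} \in \pi_2V$ satisfy $p\td{\eta} = \eta$. Then
$2A\td{\eta} = Ai\eta^2$ is non-zero after applying $L$, so $A\td{\eta}$ is
not in the image of $i$. By (S5), $pA\td{\eta} = \mu$ and
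$pA\td{\eta}\kappa = 4\nu\kb$. Replace $\theta$ by
$\theta - d\,\td{\eta}\kappa p$, and $u$ by $u - dA\td{\eta}\kappa$. We still
have $Lu = 0$, and now $pu = 0$. So $u$ lies in $iC_{24}$, and $up$ is a
multiple of
$$ i\eta\phi p = 2\phi \cdot 1_V = 0. \qedhere $$
\end{proof}

We will not need to know the value of $c$.

\begin{prop}\label{prop:v24}
Let $t = c\kb$. Then $t \cdot 1_M$ has an extension
$g : \Sigma^{20}C\nu \wedge M \rightarrow M$ for which $\Delta_g$ is
multiplication by an element $y \equiv v_2^4 \bmod v_1$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:theta} gives a map of cofiber sequences
$$
\xymatrix{
\Sigma^{23}V \ar[r]^{\nu} \ar[d]_{\theta} &
\Sigma^{20}V \ar[r] \ar[d]_{t} &
\Sigma^{20}C\nu \wedge V \ar[r] \ar[d]_{g_0} &
\Sigma^{24}V \ar[d]_{\theta} \\
\Sigma^8 V \ar[r]_{A} & V \ar[r]_{j} & M \ar[r]_{q} & \Sigma^9 V.
}
$$
The section of Proposition~\ref{prop:DM} carries $j$ to a self-map $u$ of $M$
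with $uj = j$. This induces the identity of $BP_*M$, so it is an equivalence.
The section carries $g_0$ to an extension $g_1$ of $t \cdot u$, and we put
$g = u^{-1}g_1$. Then $\Delta_g$ is multiplication by the primitive
$y \in BP_{24}M$ which is the image of the top class under
$$ g' = g_0 \circ (1 \wedge i) : \Sigma^{20}C\nu \rightarrow M. $$

The primitives of $BP_*/2$ and of $BP_*/(2,v_1)$ are $\FF_2[v_1]$ and
$\FF_2[v_2]$, respectively \cite[Thm.~4.3.2]{Ravenel}. So if $y \ne 0$, its
leading term with respect to $v_1$ is $v_1^a v_2^k$, where $a \le 3$ and
$2a + 6k = 24$. Hence it suffices to exclude $y = 0$ and $y = v_1^3v_2^3$.

A map which is zero on $BP$-homology has an $e$-invariant in
$\Ext^1_{BP_*BP}$, and $e(q)$ is the class of the extension
$$ 0 \rightarrow \Sigma^8 BP_*/2 \xrightarrow{v_1^4} BP_*/2 \rightarrow
BP_*M \rightarrow 0. $$
Let $\delta$ be its connecting homomorphism. The map $qg'$ is the composite
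of $\theta i$ with the pinch map $\Sigma^{20}C\nu \rightarrow S^{24}$. By
naturality, $e(\theta i)$ and $\delta(y)$ agree after pulling back along the
pinch map. They therefore differ by a multiple of $v_1^6 e(\nu)$.

Let $I = (2, v_1, v_2, \ldots)$. The formula
$\eta_R(v_2) \equiv v_2 + v_1t_1^2 + v_1^2t_1 \bmod 2$ shows that the cocycle
$$ \delta(v_1^3v_2^3) = (\eta_R(v_2)^3 - v_2^3)/v_1 $$
is zero modulo $I$. In either of the two cases to be excluded,
$e(\theta i)$ is thus represented by a cocycle which is zero modulo $I$.
Applying the Thom map $BP \rightarrow H\FF_2$, we find that the top class in
the mod $2$ homology of $C(\theta i)$ is primitive. This contradicts
Lemma~\ref{lem:h4}.
\end{proof}

\section{Thom spectra over the James construction}\label{sec:Thom}

\subsection*{Definitions}

Let $JS^n \simeq \Omega S^{n+1}$ be the James construction, filtered by the
subcomplexes $J_kS^n$. For $n = 4, 8$, let
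$\xi_n : JS^n \rightarrow B\mathit{Spin}$ be the multiplicative extension of
a generator of $\pi_n B\mathit{Spin}$. The Thom spectra of these two
generators are $C\nu$ and $C\sigma$. Write $T$ and $P$ for the Thom spectra
of $\xi_4$ and $\xi_8$.

Let $H : JS^4 \rightarrow JS^8$ be the James-Hopf map, which extends the
collapse $J_2S^4 \rightarrow S^8$. Define $X$ to be the Thom spectrum over
$JS^4$ of
$$ \xi = \xi_4 + H^*\xi_8. $$
By construction, $(1,H) : JS^4 \rightarrow JS^4 \times JS^8$ induces a map
\begin{equation}\label{eq:XTP}
X \rightarrow T \wedge P.
\end{equation}
Let $X_k$ be the part of $X$ over $J_kS^4$. It has one cell in each of the
dimensions $0, 4, \ldots, 4k$. We denote the attaching map of its top cell by
$$ \alpha_k \in \pi_{4k-1}X_{k-1}. $$

\subsection*{Operations}

Let $x \in \pi_4 \Sigma^\infty_+ JS^4$ be the class of $S^4$. Its powers
form a basis of $KO_*JS^4$. Let $b_n \in KO_{4n}X$ correspond to $x^n$ under
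the Thom isomorphism. If $Y$ is $X_{n-1}$, or its quotient by a skeleton,
then $KO_{4n-1}Y = 0$, and so
\begin{equation}\label{eq:coker}
\pi_{4n-1}LY = \coker(\psi - 1 : KO_{4n}Y \rightarrow KO_{4n}Y).
\end{equation}
The image of $\alpha_n$ in this group is represented by $(\psi-1)b_n$. Recall
that $\psi$ acts on $KO_{4k} \cong \ZZ_2$ by $9^k$, and that
$KO_4 \cdot KO_4 = 4KO_8$.

\begin{lem}\label{lem:psi}
There are elements $r_k \in KO_{4k}$, with $r_0 = 1$, such that
$$ \psi(b_n) = \sum_k \binom{n}{k} r_k b_{n-k}. $$
The elements $r_1$ and $r_2$ are generators.
\end{lem}

\begin{proof}
For a spin bundle with Thom class $U$, define the characteristic class $\chi$
by $U = \chi \cdot \psi(U)$. The classes $x^n$ are stably spherical, hence
fixed by $\psi$. So $\psi(b_n)$ corresponds to $\chi(\xi) \cap x^n$ under the
Thom isomorphism. Since $x$ is primitive for the diagonal, the formula holds
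with $r_k = \langle \chi(\xi), x^k \rangle$.

By (\ref{eq:coker}), $r_1$ represents the generator $\nu$ of $\pi_3LS$, so it
generates $KO_4$. In the same way the value $r'$ of $\chi(\xi_8)$ on $S^8$
represents $\sigma$, and generates $KO_8$. Finally, $\chi$ takes sums to
products, which gives $r_2 = r_1^2 + r'$.
\end{proof}

Since $\pi_3 \cong \pi_3LS$, we obtain the following.

\begin{cor}\label{cor:nnu}
The projection of $\alpha_n$ to the top cell of $X_{n-1}$ is $n\nu$.
\end{cor}

The summand $H^*\xi_8$ was included in $\xi$ for the sake of the next lemma,
which fails for $T$.

\begin{lem}\label{lem:sq16}
The operation $Sq^{16}$ is zero on the bottom class of $X/X_7$.
\end{lem}

\begin{proof}
The integral cohomology rings of $JS^4$ and $JS^8$ are divided power
algebras, with bases $\gamma_n$ and $\gamma'_n$. We have
$H^*\gamma'_1 = \gamma_2$, and hence
$H^*\gamma'_2 = \gamma_2^2/2 = 3\gamma_4$. As $\nu$ and $\sigma$ have Hopf
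invariant one, the total Stiefel-Whitney classes of $\xi_4$ and $\xi_8$ are
$\sum \gamma_n$ and $\sum \gamma'_n$. Therefore
$$ w_{16}(\xi) = \gamma_4 + \gamma_2^2 + 3\gamma_4 = 10\gamma_4 = 0. $$
Stably $JS^4$ is a wedge of spheres, so its Steenrod operations are trivial.
Thus $Sq^{16}(\gamma_8 U) = \gamma_8 w_{16}(\xi) U = 0$.
\end{proof}

\section{Calculation of $\alpha_8\kb$}\label{sec:attach}

By Corollary~\ref{cor:nnu} and the relation $8\nu = 0$, the element
$\alpha_8$ lifts to an element $\alpha \in \pi_{31}X_6$. This section
establishes the following relation.

\begin{prop}\label{prop:attach}
There exist $a \in \pi_{48}X_6$ and $a' \in \pi_{24}$ such that
$$ \alpha\kb = a\nu + \alpha_7 a' \quad \text{in } \pi_{51}X_6. $$
\end{prop}

For $0 \le k \le 4$ put $W_k = \Sigma^{-32}X_{8+k}/X_7$, and let $W = W_4$.
Thus $W$ has cells in dimensions $0, 4, 8, 12, 16$, and consecutive cells are
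attached by $9\nu$, $10\nu$, $11\nu$, $12\nu$. We keep the names
$b_8, \ldots, b_{12}$ for the basis of $KO_*W$. Let
$$ K = \ker\big(\pi_{15}V \rightarrow \pi_{15}(W \wedge V)\big), $$
where the map is induced by the bottom cell of $W$.

\begin{lem}\label{lem:some}
There is an element $z \in K$ with $pz = \kappa$.
\end{lem}

\begin{proof}
Let $Y = W_3/W_0$, which has cells in dimensions $4$, $8$, $12$. Filtering
the fiber of $Y \rightarrow LY$ by these cells, we see from (S1) that its
$\pi_{15}$ is zero and its $\pi_{14}$ has order at most $2$. So $\pi_{15}Y$
is a subgroup of $\pi_{15}LY$ of index at most $2$. Projection to the top
cell maps $\pi_{15}LY$ onto $\pi_3$, by (\ref{eq:coker}). It maps $\pi_{15}Y$
into $2\pi_3$, because $11\nu \cdot \nu \ne 0$. Hence $\pi_{15}Y$ is exactly
the preimage of $2\pi_3$.

The top cell of $W/W_0$ is attached to $Y$ by
$$ (\psi-1)b_{12} = 12r_1b_{11} + 66r_2b_{10} + 220r_3b_9 = 2\omega, $$
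where $\omega = 6r_1b_{11} + 33r_2b_{10} + 110r_3b_9$. The element $\omega$
projects to $6\nu$, so it lies in $\pi_{15}Y$. Its image in $\pi_{15}(W/W_0)$
is killed by $2$, and therefore lifts along $p$ to
$\pi_{16}(W/W_0 \wedge V)$. Applying the connecting map
$\partial : W/W_0 \rightarrow S^1$ to such a lift, we obtain $z \in K$ with
$$ pz = \partial\omega \in \langle 9\nu, 10\nu, 11\nu, 6\nu \rangle. $$
By Lemma~\ref{lem:brackets}(1), $pz \ne 0$.

Since $z \in K$, the inclusion $V \rightarrow W \wedge V$ extends over $Cz$.
By Lemma~\ref{lem:sq16} and the Cartan formula, $Sq^{16}$ is zero on the
bottom class of $W \wedge V$, and hence on that of $Cz$. Now
Lemma~\ref{lem:h4} and (S2) leave only $pz = \kappa$.
\end{proof}

\begin{lem}\label{lem:every}
Every $\td{\kappa} \in \pi_{15}V$ with $p\td{\kappa} = \kappa$ lies in $K$.
\end{lem}

\begin{proof}
The subgroup $K$ contains the element $z$ of Lemma~\ref{lem:some}, and so it
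contains $2z = i\eta\kappa$. By (S2), it remains to show that $i\rho \in K$.

Let $\beta \in \pi_7W_1$ be the attaching map of the $8$-cell. As
$i(10\nu) = 0$, the image of $\beta$ in $\pi_7(W_1 \wedge V)$ comes from an
element $z' \in \pi_7V$ on the bottom cell. This element vanishes in
$W \wedge V$, so $Az' \in K$.

The operation $\psi - 1$ is zero on $(KO_8W_1)/2$, whereas
$$ (\psi-1)b_{10} = 10r_1b_9 + 45r_2b_8 $$
is non-zero there. So $L\beta$ is not divisible by $2$. It follows that
$Lz' \ne 0$, and hence $L(Az') \ne 0$. Also $pAz' = 0$ by (S2), since this
element has filtration at least $5$. Therefore
$Az' \equiv i\rho \bmod i\eta\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attach}]
Take $\td{\kappa}$ and $s$ as in Lemma~\ref{lem:brackets}(2). By
Lemma~\ref{lem:every}, $\td{\kappa}$ vanishes in $W \wedge V$. Applying
$1 \wedge s$, we see that $\kb$ vanishes on the bottom cell of
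$W \wedge C\nu$. The connecting map $\Sigma^{31}W \rightarrow X_7$ restricts
to $\pm\alpha_8$ on the bottom cell. Hence $\alpha_8\kb$ vanishes in
$X_7 \wedge C\nu$, which means that
$$ \alpha_8\kb = a\nu $$
for some $a \in \pi_{48}X_7$.

Project this equation to the top cell of $X_7$. The left side goes to zero,
and $\nu : \pi_{20} \rightarrow \pi_{23}$ is injective by (S2) and (S3). So
$a$ also goes to zero, and lifts to $\pi_{48}X_6$. Then $\alpha\kb - a\nu$
lies in the kernel of $\pi_{51}X_6 \rightarrow \pi_{51}X_7$, which is
$\alpha_7 \cdot \pi_{24}$.
\end{proof}

\section{Mapping $X$ to the endomorphisms of $N$}\label{sec:action}

Fix $t$, $N$, and $g$ as in Theorem~\ref{thm:power}, and put $R = F(N,N)$.
The ring $BP_*R$ acts on $BP_*N$. By a \emph{top class} of $X_k$ we mean an
element of $BP_{4k}X_k$ which projects to the fundamental class of $S^{4k}$.

\begin{prop}\label{prop:action}
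There are maps $f_k : \Sigma^{20k}X_k \rightarrow R$, for $k \ge 0$, such
that:
\begin{enumerate}
\item $f_0$ is the unit, and $f_k$ restricts to $t f_{k-1}$ on $X_{k-1}$;
\item the image under $f_k$ of a top class acts on $BP_*N$ as $\Delta_g^k$.
\end{enumerate}
\end{prop}

We work with \emph{sequences} $Y_\bullet = (Y_0 \rightarrow Y_1 \rightarrow
\cdots)$ of spectra. These form a closed symmetric monoidal
$\infty$-category under Day convolution. Let
$\lambda : Y_\bullet \rightarrow Y_{\bullet+1}$ be the canonical map. Define
$$ \Sb_\bullet = (S^0 \xrightarrow{t} S^{-20} \xrightarrow{t} S^{-40}
\xrightarrow{t} \cdots), \qquad N_\bullet = N \wedge \Sb_\bullet. $$

\begin{lem}\label{lem:sequences}
The maps $\lambda$ and $\lambda^2$ extend, respectively, to maps of sequences
$$ m_\nu : C\nu \wedge N_\bullet \rightarrow N_{\bullet+1}, \qquad
m_\sigma : C\sigma \wedge N_\bullet \rightarrow N_{\bullet+2}. $$
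These can be chosen so that, in the $BP$-homology of each term, $m_\nu$
induces $g_*$ and $m_\sigma$ induces zero.
\end{lem}

\begin{proof}
Since $\Sb_{\bullet+1} = \Sigma^{-20}\Sb_\bullet$, multiplication by $t$ is a
map $\Sb_\bullet \rightarrow \Sb_{\bullet+1}$. The difference
$d = \lambda - t$ is null on each term, though possibly not as a map of
sequences.

Let $\Fr_k$ be left adjoint to evaluation at $k$. For any $Y_\bullet$ there
is a cofiber sequence
$$ \bigvee_k \Fr_k Y_k \rightarrow Y_\bullet \rightarrow
\bigvee_k \Fr_{k+1} \Sigma Y_k, $$
and a termwise null map out of $Y_\bullet$ factors through the last wedge.
This has two consequences. First, a composite of two termwise null maps is
null, so $d^2 = 0$. Second, $d$ comes from an element of
$\prod_k [\Sigma \Sb_k, \Sb_{k+2}] = \prod_k \pi_{41}$. Using (S4), we
conclude that
$$ \nu d = 0, \qquad \sigma\lambda^2 = \sigma(t+d)^2 = \sigma d^2 = 0. $$
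So $d$ and $\lambda^2$ extend to maps
$$ \bar{d} : C\nu \wedge \Sb_\bullet \rightarrow \Sb_{\bullet+1}, \qquad
\ell : C\sigma \wedge \Sb_\bullet \rightarrow \Sb_{\bullet+2}. $$
Their terms are maps of finite order between spectra with free $BP$-homology,
and thus induce zero. Take $m_\nu = g \wedge 1 + \bar{d} \wedge 1_N$ and
$m_\sigma = \ell \wedge 1_N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
Let $T_k \subset T$ and $P_k \subset P$ be the $4k$-skeleta, that is, the
Thom spectra over $J_kS^4$ and $J_{\lfloor k/2 \rfloor}S^8$. In sequences of
spaces, the James filtration is the free monoid on the pointed object
$(\ast \rightarrow S^n = S^n = \cdots)$. The Thom spectrum functor is
monoidal and preserves colimits \cite{ABG}. Hence $T_\bullet$ and $P_\bullet$
are the free associative algebras on the unital objects
$$ (S^0 \rightarrow C\nu = C\nu = \cdots), \qquad
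(S^0 = S^0 \rightarrow C\sigma = \cdots). $$

Let $E_\bullet$ be the endomorphism algebra of $N_\bullet$, so that $E_k$ is
the spectrum of maps $N_\bullet \rightarrow N_{\bullet+k}$. The maps $m_\nu$
and $m_\sigma$ are unital maps from the two displayed objects to
$E_\bullet$. They extend to algebra maps on $T_\bullet$ and $P_\bullet$, and
multiplying these gives a map $T_\bullet \otimes P_\bullet \rightarrow
E_\bullet$. The $k$th term of $T_\bullet \otimes P_\bullet$ is the
$4k$-skeleton of $T \wedge P$. After a cellular approximation to $(1,H)$, the
map (\ref{eq:XTP}) therefore yields a map of sequences with terms
$$ X_k \rightarrow (T_\bullet \otimes P_\bullet)_k \rightarrow E_k
\rightarrow F(N_0, N_k) = \Sigma^{-20k}R. $$
These are the maps $f_k$. The structure maps of the target are multiplication
by $t$, which proves (1).

As $t$ is zero in $BP$-homology, the map
$BP_*(T_\bullet \otimes P_\bullet)_k \rightarrow BP_*\Sigma^{-20k}R$ factors
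through the homology of the top cells. There is one such cell for each pair
$(m,n)$ with $m + 2n = k$, namely the image of the top cell of
$C\nu^{\wedge m} \wedge C\sigma^{\wedge n}$. It acts through the composite of
$m$ copies of $m_\nu$ and $n$ copies of $m_\sigma$. By
Lemma~\ref{lem:sequences}, it acts as $\Delta_g^k$ if $n = 0$, and as zero
otherwise. The top cell of $X_k$ maps with degree one to the cell $(k,0)$,
because the first component of $(1,H)$ is the identity. This proves (2).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
By Proposition~\ref{prop:action}(1), for each $k \ge 1$ there is a map of
cofiber sequences
$$
\xymatrix{
\Sigma^{20k}X_{k-1} \ar[r] \ar[d]_{f_{k-1}} &
\Sigma^{20k}X_k \ar[r] \ar[d]_{f_k} &
S^{24k} \ar[r]^-{\alpha_k} \ar[d]_{D_k} &
\Sigma^{20k+1}X_{k-1} \ar[d]^{f_{k-1}} \\
\Sigma^{20}R \ar[r]_t & R \ar[r] & R \wedge Ct \ar[r]_-{\partial} &
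\Sigma^{21}R.
}
$$
Thus $\partial D_k = f_{k-1}\alpha_k$, and in particular
$\partial D_1 = \nu$. Write $t = c\kb$. By Proposition~\ref{prop:attach},
$$ \partial D_8 = f_7\alpha_8 = t f_6\alpha
= c\,(f_6a)\nu + c\,(f_6\alpha_7)a'. $$
The bottom row of the diagram consists of left $R$-modules. So $\partial$
annihilates
$$ D_8 - c\,(f_6a)D_1 - c\,D_7a' \in \pi_{192}(R \wedge Ct), $$
and this element lifts to some $v \in \pi_{192}R$.

The elements $a \in \pi_{48}X_6$ and $a' \in \pi_{24}$ have finite order,
while $BP_*X_6$ and $BP_*$ are torsion free. Their Hurewicz images are
therefore zero. Hence $v$ and $D_8$ have the same image in
$BP_*(R \wedge Ct)$. By the middle square, this is also the image of a top
class of $X_8$ under $f_8$. The map $BP_*R \rightarrow BP_*(R \wedge Ct)$ is
injective, so Proposition~\ref{prop:action}(2) shows that $v$ induces
$\Delta_g^8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
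Apply Theorem~\ref{thm:power} to the map $g$ of Proposition~\ref{prop:v24}.
We obtain $v : \Sigma^{192}M \rightarrow M$, inducing multiplication by $y^8$
on $BP_*M = BP_*/(2,v_1^4)$. Since $y \equiv v_2^4 \bmod v_1$, we have
$y^8 = v_2^{32}$ in this ring.

It follows that $v_2^{-1}BP_*Cv = 0$, so $v$ is a $K(2)$-equivalence. The
cells of $M$ lie in dimensions $0, 1, 9, 10$, which are distinct modulo
$\lvert v_2 \rvert = 6$. Each group $K(2)_nM$ therefore has order at most
$2$, and the isomorphisms $v_*$ and $v_2^{32}$ of $K(2)_*M$ coincide.
\end{proof}

\end{document}
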